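\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}[lemma]{Definition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{at}{Theorem}
\renewcommand{\theat}{\Alph{at}}
\renewcommand{\labelenumi}{(\alph{enumi})}
\newcommand{\step}[2]{\par\smallskip\noindent\textsc{#1}\ \textsl{#2}}
\renewcommand{\phi}{\varphi}
\newcommand{\Fhat}{\hat F}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbF}{\mathbb F}
\newcommand{\calC}{\mathcal C}
\newcommand{\Qab}{\bbQ_{\rm ab}}
\newcommand{\Qtot}{\bbQ_{{\rm tot},7}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[The Twinning Principle]{Free absolute Galois groups and the Twinning Principle}
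\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct an algebraic extension of $\bbQ$ whose absolute Galois
group is free of infinite rank and none of whose finite extensions is
Hilbertian. We also disprove the Twinning Principle of Jarden and
Lubotzky, and prove one half of it, in every infinite rank, for
conditions on the group of a Galois extension.
\end{abstract}

\maketitle

\section*{Introduction}
\noindent Whether a PAC field is Hilbertian can be read off its
absolute Galois group. Call a profinite group \textbf{$\omega$-free}
if each of its finite embedding problems has a surjective solution. By
Iwasawa, an $\omega$-free group of countable rank is the free
profinite group $\Fhat_\omega$ \cite[Cor.~24.8.3]{FrJ}.

\begin{at}
A PAC field $K$ is Hilbertian if and only if $\Gal(K)$ is
$\omega$-free.
\end{at}

The ``if'' part is due to Roquette \cite[Cor.~27.3.3]{FrJ}. The ``only
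if'' part is due to Fried and V\"olklein \cite{FrV} in characteristic
$0$ and to Pop \cite{Pop} in general.

Jarden and Lubotzky \cite{JL} proposed that the link between
Hilbertianity and freeness goes beyond PAC fields. Their
\textbf{Twinning Principle} says that, for a condition $P$ on a
profinite group and a closed subgroup, and for an infinite cardinal
$m$, the following statements are equivalent:
\begin{itemize}
\item[(F)] If $M$ is a separable algebraic extension of a Hilbertian
field $K$ and the pair $(\Gal(K),\Gal(M))$ satisfies $P$, then $M$ is
Hilbertian.
\item[(G$_m$)] If $H$ is a closed subgroup of $\Fhat_m$ and the pair
$(\Fhat_m,H)$ satisfies $P$, then $H\cong\Fhat_m$.
\end{itemize}
They proved the ``weak'' principle, that (F) implies (G$_\omega$).
Later criteria also came in pairs, notably the Diamond Theorem
\cite{H1}, \cite{H2}; see also \cite{BHH} and \cite{BFW}. On the side
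of groups there is even an exact criterion for normal subgroups, due
to Melnikov:

\begin{at}
Let $m$ be an infinite cardinal. A closed normal subgroup $N$ of
$\Fhat_m$ is isomorphic to $\Fhat_m$ if and only if, for each finite
simple group $S$, there are $m$ epimorphisms $N\to S$ \cite{Mel},
\cite[\S25.7]{FrJ}.
\end{at}

The basic test for a passage from groups to fields is whether
Roquette's theorem holds for algebraic extensions of $\bbQ$ that are
not PAC. Two kinds of known examples come close to this question. In
\cite{FrV} and \cite{DH} one finds non-Hilbertian PAC fields over
which every finite group is a Galois group. By Theorem A, their
absolute Galois groups are not $\omega$-free. There are also Henselian
fields with absolute Galois group $\Fhat_\omega$, and these are not
Hilbertian. But a Henselian algebraic extension of $\bbQ$ has a
prosolvable absolute Galois group. We show that the answer is
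negative, even if one allows finite extensions:

\begin{at}
Every infinite finitely generated field has a separable algebraic
extension $M$ such that $\Gal(M)\cong\Fhat_\omega$ and no finite
extension of $M$ is Hilbertian.
\end{at}

Fried and V\"olklein conjecture that a countable Hilbertian field with
a projective absolute Galois group has a free one \cite{FrV}. Theorem
C does not affect that conjecture, but it shows that its converse
fails for fields of algebraic numbers.

The proof of Theorem C rests on the fact that a Hilbertian field has
$S_n$-extensions in which a given valuation splits completely. So we
look for a subgroup $H\cong\Fhat_\omega$ of the absolute Galois group
that contains an element $z$ of a decomposition group, and in which
$z$ acts with large order on every chief factor of large alternating
type. We obtain $H$ as an intersection of open subgroups of a copy of
$\Fhat_2$. Unwanted chief factors are removed by the Frattini argument
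(Lemma~\ref{remove}). The chief factors needed for freeness are put
in, with a prescribed action of $z$, after the rank of the open
subgroup has been made large (Lemma~\ref{insert}).

By a theorem of Weissauer \cite[Thm.~13.9.1]{FrJ}, a field as in
Theorem C cannot be Galois over the base field. If we give up the
finite extensions, there is an explicit Galois example:

\begin{at}
There is an ample Galois extension $M$ of $\bbQ$ with
$\Gal(M)\cong\Fhat_\omega$ which is not Hilbertian.
\end{at}

It follows from the construction that the pair $(\Gal(K),\Gal(M))$
does not determine whether a Galois extension $M$ of a Hilbertian
field $K$ is Hilbertian (Corollary~\ref{pairs}).

The final section deals with the Twinning Principle itself. We say
that $P$ is a \textbf{Galois condition} if it has the form ``$H$ is
normal in $G$ and $G/H$ belongs to a given class of profinite groups''.

\begin{at}
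\mbox{}
\begin{enumerate}
\item There is a Galois condition for which {\rm(G$_m$)} holds for all
infinite $m$ but {\rm(F)} fails. Thus, the Twinning Principle is false.
\item For every Galois condition, {\rm(F)} implies {\rm(G$_m$)} for
all infinite $m$.
\end{enumerate}
\end{at}

We do not know whether (F) implies (G$_m$) for uncountable $m$ and an
arbitrary condition $P$.

\smallskip\noindent\textsc{Conventions:} Subgroups of profinite groups
are closed, homomorphisms are continuous, and solutions of embedding
problems are surjective. We use the term Hilbertian as in \cite{FrJ},
that is, with respect to separable polynomials.

\section{A free subgroup with a marked element}
\noindent This section contains the group theory behind Theorem C. We
fix $F=\Fhat_2$ with a basis $x,y$, and a generator $z$ of the
$2$-Sylow subgroup of $\langle x\rangle\cong\hat\bbZ$.

\begin{definition}[Exposed elements and stages]
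An element $b$ of a finite group $B$ is {\bf exposed} if the following
holds for all $n\ge7$ and $1\le d\le n/4$: whenever a chief factor of
$B$ is a direct power of $A_n$, the element $b^d$ centralizes none of
its simple factors.

A {\bf stage} is an epimorphism $\phi\colon U\to B$, where $U$ is an
open subgroup of $F$ containing $z$, the group $B$ is finite, and
$\phi(z)$ is exposed. A stage $\phi'\colon U'\to B'$ {\bf refines}
$\phi$ if $U'\le U$ and $\alpha\circ\phi'=\phi|_{U'}$ for some
epimorphism $\alpha\colon B'\to B$.
\end{definition}

By Jordan-H\"older, exposure can be checked on a single chief series.
So if $\alpha\colon B'\to B$ is an epimorphism and $\alpha(b')$ is
exposed, then in order to prove that $b'$ is exposed we need only look
at the chief factors of $B'$ inside $\Ker(\alpha)$.

\begin{lemma}\label{remove}
Let $\phi\colon U\to B$ be a stage.
\begin{enumerate}
\item For each open normal subgroup $L$ of $F$ there is a stage
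$\phi'$ refining $\phi$ with $\Ker(\phi')\le L$.
\item For each $r\in\mathbb N$ there is an open subgroup $U'$ of $U$
with $z\in U'$, $\phi(U')=B$, and $(F:U')\ge r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $N=\Ker(\phi)$ and $N'=N\cap L$. Choose a $2$-Sylow subgroup of
$U/N'$ that contains the image of $z$. Its intersection with $N/N'$ is
a $2$-Sylow subgroup $Q/N'$ of $N/N'$, and $z$ normalizes $Q$. Let
$U'$ be the normalizer of $Q$ in $U$ and let $\phi'\colon U'\to U'/N'$
be the quotient map. By the Frattini argument, $U'N=U$. Hence $\phi$
induces an epimorphism $U'/N'\to B$ with kernel $(U'\cap N)/N'$. This
kernel has a normal $2$-Sylow subgroup, so it has no section
isomorphic to $A_n$ with $n\ge5$. Therefore $\phi'(z)$ is exposed,
which proves (a).

For (b), choose $n\ge5$ with $|A_n|>|B|$. Since $U$ is free of rank at
least $2$, there is an epimorphism $\psi\colon U\to A_n$, and
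necessarily $\psi(N)=A_n$. Carry out the above construction with
$L\le\Ker(\psi)$. Then $\psi(U'\cap N)$ has a normal $2$-Sylow
subgroup, so $U'\ne U$. The map $\phi|_{U'}\colon U'\to B$ is again a
stage. Repeating this step, we make the index as large as we wish.
\end{proof}

In the next lemma we pass to an open subgroup whose rank, by
Nielsen-Schreier, exceeds the size of a given embedding problem. This
device is used in \cite[Lemma~2.4]{BS} and in \cite{Sh}. Here the
extra generators also allow us to prescribe the image of $z$.

\begin{lemma}\label{insert}
Let $\phi\colon U\to B$ be a stage and $\alpha\colon C\to B$ an
epimorphism of finite groups. Then there is a stage
$\phi'\colon U'\to C$ with $U'\le U$ and $\alpha\circ\phi'=\phi|_{U'}$.
\end{lemma}

\begin{proof}
By induction on the order of $W=\Ker(\alpha)$, we may assume that $W$
is a minimal normal subgroup of $C$. The rest of the proof has three
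parts.

\step{Part A:}{A large basis.} Lemma~\ref{remove}(b) gives an open
subgroup $U'$ of $U$ with $z\in U'$, $\phi(U')=B$, and
$r=(F:U')\ge|C|$. Let $j$ be the least positive integer with
$x^j\in U'$. Then $z\in\langle x^j\rangle$, so $z$ generates the
$2$-Sylow subgroup of $\langle x^j\rangle$.

Let $\Phi$ be the abstract free group on $x,y$. Extend
$1,x,\ldots,x^{j-1}$ to a Schreier transversal of $\Phi\cap U'$ in
$\Phi$. The corresponding Schreier basis has $r+1$ elements, one of
which is $x^j$. As $U'$ is the profinite completion of $\Phi\cap U'$,
we get a basis $x^j,u_1,\ldots,u_r$ of $U'$
(cf.~\cite[Prop.~17.6.2]{FrJ}).

\step{Part B:}{The image of $x^j$.} Choose $c\in C$ with
$\alpha(c)=\phi(x^j)$. We keep this choice unless $W$ is a direct
power of $A_n$ with $n\ge7$. In that case let $q$ be the power of $2$
with $n/4<q\le n/2$. Both cosets of $A_n$ in $S_n=\Aut(A_n)$ contain
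an element of order $q$: a $q$-cycle, and the product of a $q$-cycle
with a disjoint transposition.

Consider an orbit of $\langle c\rangle$ on the simple factors of $W$,
say of length $t$, and a factor $T$ in it. For $a\in T$ we have
$$
(ac)^t=a\,(cac^{-1})\cdots(c^{t-1}ac^{1-t})\,c^t ,
$$
and the terms in parentheses centralize $T$. Thus, replacing $c$ by
$ac$ multiplies the automorphism of $T$ induced by $c^t$ by the inner
automorphism $a$. It does not change the action on the factors in the
other orbits. We may therefore assume, for all orbits at once, that
$c^t$ induces an automorphism of order $q$ on $T$, and hence on each
factor in the orbit of $T$. Consequently,
\begin{equation}\label{index}
q \text{ divides } \bigl(\langle c\rangle : C_{\langle c\rangle}(T)\bigr)
\text{ for each simple factor $T$ of $W$.}
\end{equation}

\step{Part C:}{The new stage.} Since $r\ge|B|\cdot|W|$, some $b\in B$
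is equal to $\phi(u_i)$ for at least $|W|$ indices $i$. Hence we can
choose $c_i\in\alpha^{-1}(\phi(u_i))$, $i=1,\ldots,r$, such that every
element of $\alpha^{-1}(b)$ occurs among the $c_i$. Define
$\phi'\colon U'\to C$ by $\phi'(x^j)=c$ and $\phi'(u_i)=c_i$. Then
$\alpha\circ\phi'=\phi|_{U'}$. The image of $\phi'$ maps onto $B$ and
contains a coset of $W$, so $\phi'$ is surjective.

It remains to check that $\phi'(z)$ is exposed, and only the chief
factor $W$ is in question. Suppose $W$ is a power of $A_n$ with
$n\ge7$. The element $\phi'(z)$ generates the $2$-Sylow subgroup of
$\langle c\rangle$. By \eqref{index}, if $\phi'(z)^d$ centralizes a
simple factor of $W$, then $q$ divides $d$, so $d>n/4$.
\end{proof}

\begin{proposition}\label{marked}
The group $F$ has a subgroup $H\cong\Fhat_\omega$ containing $z$ with
the following property. For each open subgroup $V$ of $H$ and all
sufficiently large $n$, no epimorphism $V\to S_n$ is trivial on
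$V\cap\langle z\rangle$.
\end{proposition}

\begin{proof}
We first construct $H$ and then verify the two assertions.

\step{Part A:}{Construction of $H$.} Let $L_1\ge L_2\ge\cdots$ be open
normal subgroups of $F$ with trivial intersection. We define stages
$\phi_i\colon U_i\to B_i$, starting with $U_1=F$ and $B_1=1$.

Suppose $\phi_i$ is given. Up to isomorphism over $B_i$, there are
finitely many epimorphisms onto $B_i$ whose kernel has order at most
$i$. Let $C_i\to B_i$ be their fiber product. Apply Lemma~\ref{insert}
to $C_i\to B_i$, and then Lemma~\ref{remove}(a). This gives a stage
$\phi_{i+1}$ refining $\phi_i$ such that $\Ker(\phi_{i+1})\le L_i$ and
$B_{i+1}\to B_i$ factors through an epimorphism $B_{i+1}\to C_i$.

Put $H=\bigcap_i U_i$. Then $z\in H$. Since $\phi_i(U_k)=B_i$ for all
$k\ge i$, compactness gives $\phi_i(H)=B_i$. The groups
$H\cap\Ker(\phi_i)$ descend and have trivial intersection. Thus
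$H=\varprojlim B_i$. In particular, the image of $z$ in each finite
quotient of $H$ is exposed.

\step{Part B:}{Freeness.} Let $(\mu\colon H\to B,\ \alpha\colon C\to B)$
be a finite embedding problem. Choose $i\ge|\Ker(\alpha)|$ such that
$\mu$ factors through $B_i$. Then $C\times_B B_i\to B_i$ is one of the
epimorphisms that define $C_i$. The composition
$$
H\to B_{i+1}\to C_i\to C\times_B B_i\to C
$$
solves the embedding problem. By Iwasawa, $H\cong\Fhat_\omega$.

\step{Part C:}{Symmetric quotients.} Let $V$ be an open subgroup of
$H$. Put $V_0=\bigcap_{h\in H}V^h$ and $d=(H:V_0)$, so that
$z^d\in V$. Let $n\ge\max\{7,4d\}$ and let $\psi\colon V\to S_n$ be an
epimorphism. We show that $\psi(z^d)\ne1$.

Choose an open normal subgroup $L$ of $H$ contained in
$V_0\cap\Ker(\psi)$. Since $d<n!$, we have $\psi(V_0)\ne1$. Hence $H$
has a chief factor $X/Y$ with $L\le Y<X\le V_0$, \ $\psi(Y)=1$, and
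$\psi(X)\ne1$. The group $\psi(X)$ is normal in $S_n$ and is a
quotient of a direct power of a simple group. So $\psi(X)=A_n$ and
$X/Y$ is a direct power of $A_n$. The kernel of $X/Y\to A_n$ is the
product of all the simple factors but one, say $T$. The group $V$
normalizes this kernel, hence also $T$, and it acts on $T\cong A_n$
through $\psi$. Since the image of $z$ in $H/L$ is exposed, $z^d$ does
not centralize $T$. Thus $\psi(z^d)\ne1$.
\end{proof}

\section{Decomposition groups}
\noindent We now place the group $F$ in an absolute Galois group in
such a way that $x$ lies in a decomposition group. The two lemmas of
this section are variants of results of Geyer \cite{Gey} and Jarden
\cite{Jar} on the density of Hilbert sets and on free products of
local groups. We prove them in the form we need. We write $\tilde K$
for the algebraic closure of $K$ and identify $\Gal(K)$ with
$\Aut(\tilde K/K)$.

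\begin{lemma}\label{approx}
Let $K$ be a Hilbertian field, $v$ a nontrivial valuation of
$\tilde K$, and $D\le\Gal(K)$ its decomposition group. Let $g\in K[X]$
be monic and separable of degree $n\ge2$, and let
$\rho\colon\Gal(K)\to S_n$ be the action on its roots. Then there is
an epimorphism
$(\psi_1,\psi_2,\ldots)\colon\Gal(K)\to\prod_{i=1}^\infty S_n$ with
$\psi_i|_D=\rho|_D$ for each $i$.
\end{lemma}

\begin{proof}
Let $\xi_1,\ldots,\xi_n$ be the roots of $g$ and put
$\gamma=\max_{j\ne k}v(\xi_j-\xi_k)$. By the continuity of roots
\cite[Thm.~2.4.7]{EP}, there is $\pi\in K^\times$ with the following
property. If $f\in K[X]$ is monic of degree $n$ and all coefficients
of $f-g$ have value at least $v(\pi)$, then the roots of $f$ can be
numbered $\eta_1,\ldots,\eta_n$ with $v(\eta_j-\xi_j)>\gamma$. Since
$D$ preserves $v$, it then permutes the $\eta_j$ in the same way as
the $\xi_j$.

By induction, it now suffices to find, for a given finite Galois
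extension $L/K$, such an $f$ with Galois group $S_n$ over $L$. For
each $\varepsilon\in\{\pm1\}^n$ the polynomial
$$
f_\varepsilon(T,X)=g(X)+\pi\sum_{k=1}^{n}T_k^{\varepsilon_k}X^{k-1}
$$
is a general polynomial of degree $n$, so its Galois group over
$L(T_1,\ldots,T_n)$ is $S_n$. By \cite[Lemma~13.1.1 and
Cor.~12.2.3]{FrJ}, there is $a\in(K^\times)^n$ such that each of the
$2^n$ polynomials $f_\varepsilon(a,X)$ has Galois group $S_n$ over
$L$. Choose $\varepsilon$ with $v(a_k^{\varepsilon_k})\ge0$ for all
$k$, and take $f=f_\varepsilon(a,X)$.
\end{proof}

\begin{lemma}\label{freepair}
Let $K$ be a Hilbertian field and $v$ a valuation of $\tilde K$ whose
restriction to $K$ has a finite residue field. Let $x$ be an element
of the decomposition group that lifts the Frobenius automorphism. Then
there is $y\in\Gal(K)$ such that $\langle x,y\rangle$ is free
profinite with basis $x,y$.
\end{lemma}

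\begin{proof}
Let $G$ be a finite group of order $n\ge2$ generated by two elements
$s,t$. Embed $G$ in $S_n$ by the regular representation. Then $s$ is a
product of $n/k$ disjoint cycles of length $k$, where $k$ is the order
of $s$. Lift a monic irreducible polynomial of degree $k$ over the
residue field to a monic polynomial $h\in K[X]$. Then $x$ permutes the
roots of $h$ cyclically. Let $g$ be a product of $n/k$ pairwise
coprime translates $h(X-a)$ with $a\in K$. For a suitable numbering of
the roots of $g$, the element $x$ acts on them as $s$.

Lemma~\ref{approx} gives $\psi_1,\psi_2,\ldots$ with $\psi_i(x)=s$.
With respect to the Haar measure of $\Gal(K)$, the events
$\psi_i(y)=t$ are independent and each has probability $1/n!$. So for
almost all $y$ there is a homomorphism $\langle x,y\rangle\to G$ with
$x\mapsto s$ and $y\mapsto t$. There are only countably many triples
$(G,s,t)$. Hence almost all $y$ serve for all of them, and any such
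$y$ is as required.
\end{proof}

An infinite finitely generated field is Hilbertian
\cite[Thm.~13.4.2]{FrJ}. It also has a valuation with a finite residue
field, obtained by composing discrete valuations. Thus, Theorem C is a
special case of the following result.

\begin{theorem}
Let $K$ be a Hilbertian field having a valuation with a finite residue
field. Then $K$ has a separable algebraic extension $M$ such that
$\Gal(M)\cong\Fhat_\omega$ and no finite extension of $M$ is
Hilbertian.
\end{theorem}

\begin{proof}
Extend the valuation to $\tilde K$ and let $D$ be its decomposition
group. By Lemma~\ref{freepair}, we may identify $F$ with a subgroup of
$\Gal(K)$ such that $x\in D$. Then also $z\in D$. Let $H$ be as in
Proposition~\ref{marked} and let $M$ be its fixed field in the
separable closure of $K$. Then $\Gal(M)=H\cong\Fhat_\omega$.

Assume that a finite extension $M'$ of $M$ is Hilbertian, and put
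$V=\Gal(M')$. For $n\ge2$, apply Lemma~\ref{approx} to $M'$ and to a
product of $n$ distinct monic linear polynomials. We get an
epimorphism $V\to S_n$ that is trivial on $V\cap D$, hence on
$V\cap\langle z\rangle$. For large $n$ this contradicts the choice of
$H$.
\end{proof}

\section{A Galois extension of $\bbQ$}
\noindent To prove Theorem D we use inertia at the prime $7$ in place
of a Frobenius element. Consider the squares $\tau^2$ of all pro-$2$
elements $\tau$ of all inertia subgroups of $\Gal(\bbQ)$ over $7$.
They generate a normal subgroup of $\Gal(\bbQ)$, and we denote its
fixed field by $\Omega$.

The field $\Omega$ contains the maximal Galois extension $\Qtot$ of
$\bbQ$ in which $7$ splits completely. It also contains the maximal
abelian extension $\Qab$. Indeed, the inertia group of $\Qab/\bbQ$ at
$7$ is $\bbZ_7^\times$, whose $2$-Sylow subgroup has order $2$. Put
$$
h(X)=6X^5-15X^4+10X^3 .
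$$
Then $h'(X)=30X^2(X-1)^2$, \ $h(0)=0$, and $h(1)=1$. So the
discriminant of $h(X)-T$ is $cT^2(T-1)^2$ with $c\in\bbQ^\times$,
which is a square in $\Qab(T)$. The geometric monodromy group of $h$
is transitive of degree $5$ and contains a $3$-cycle. Hence $h(X)-T$
has Galois group $A_5$ over $E(T)$ for each algebraic extension $E$ of
$\Qab$.

\begin{lemma}\label{split}
For each $a\in\Omega\smallsetminus\{0,1\}$, all roots of $h(X)-a$ lie
in $\Omega$.
\end{lemma}

\begin{proof}
Let $v$ be a valuation of $\tilde\bbQ$ over $7$ and let
$\sigma\in\Gal(\Omega)$ be a pro-$2$ element of its inertia group.
Such elements generate $\Gal(\Omega)$, so it suffices to show that
$\sigma$ fixes the roots.

\step{Case A:}{$v(a)\ge0$.} The roots are $v$-integral. By the formula
for $h'$, the reduction of $h(X)-a$ is either separable or has one
triple root and two simple roots. The element $\sigma$ fixes each root
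whose residue is simple. So it moves at most three roots. Since it
acts as an even permutation of $2$-power order, it acts trivially.

\step{Case B:}{$v(a)<0$.} Choose $b$ with $b^5=a$. The extension
$\Omega(b)/\Omega$ is Galois of degree $1$ or $5$, so $\sigma$ fixes
$b$. The polynomial
$$
a^{-1}(h(bY)-a)=6Y^5-15b^{-1}Y^4+10b^{-2}Y^3-1
$$
has the separable reduction $6Y^5-1$. Hence $\sigma$ fixes its roots,
and with them those of $h(X)-a$.
\end{proof}

Let $\calC$ be the class of finite groups all of whose composition
factors are isomorphic to $A_5$. It is closed under quotients, normal
subgroups, and extensions.

\begin{theorem}\label{galois}
Let $K=\Qab\Qtot$ and let $M$ be the maximal pro-$\calC$ extension of
$K$ in $\Omega$. Then $K$ and $M$ are ample Galois extensions of
$\bbQ$ and $\Gal(K)\cong\Gal(M)\cong\Fhat_\omega$. The field $K$ is
Hilbertian but $M$ is not.
\end{theorem}

\begin{proof}
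The subgroup $\Gal(\Omega/M)$ is characteristic in $\Gal(\Omega/K)$,
so $M/\bbQ$ is Galois. The field $\Qtot$ is ample, and so are its
algebraic extensions \cite{Pop}.

\step{Part A:}{The field $K$.} Neither of the fields $\Qab$ and
$\Qtot$ contains the other. Indeed, $\sqrt7\notin\Qtot$, and $\Qtot$
contains an $S_3$-extension of $\bbQ$ by Lemma~\ref{approx}. The
compositum of two such Galois extensions of a Hilbertian field is
Hilbertian, by the Diamond Theorem \cite{H1}, \cite[Thm.~13.8.3]{FrJ}.
Further, $\Gal(K)$ is projective, because $\Gal(\Qab)$ is
\cite[II.3.3]{Ser}. By \cite{Pop}, if the absolute Galois group of an
ample Hilbertian field is projective, then it is $\omega$-free. Thus
$\Gal(K)\cong\Fhat_\omega$.

\step{Part B:}{$M$ is not Hilbertian.} Otherwise there is
$a\in M\smallsetminus\{0,1\}$ such that $h(X)-a$ has Galois group
$A_5$ over $M$. By Lemma~\ref{split}, $A_5$ is then a quotient of
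$\Gal(\Omega/M)$. But the kernel of the map onto a maximal pro-$\calC$
quotient has no nontrivial quotient in $\calC$
\cite[Lemma~3.4.1]{RZ}.

\step{Part C:}{$\Gal(M)$ is free.} We apply Theorem B to the normal
subgroup $\Gal(M)$ of $\Gal(K)$. It suffices to map $\Gal(M)$ onto
$\prod_{i=1}^\infty S$ for each finite simple group $S$.

Suppose $S\not\cong A_5$. Then $\prod S$ is a quotient of $\Gal(K)$
and has no nontrivial pro-$\calC$ quotient. Since $\Gal(M/K)$ is a
pro-$\calC$ group, $\Gal(M)$ maps onto $\prod S$.

For $S=A_5$, apply Lemma~\ref{approx} to $\bbQ$, to a valuation $v$
over $7$, and to $g(X)=X(X^4-7)$. We get an epimorphism
$\psi\colon\Gal(\bbQ)\to\prod S_5$. The group $\psi(\Gal(M))$ is
normal in $\prod S_5$, and it lies in $\prod A_5$ because
$\Qab\subseteq M$. The inertia group of $v$ contains a pro-$2$ element
$\tau$ that acts on the roots of $g$ as a $4$-cycle. Then
$\tau^2\in\Gal(M)$, and every coordinate of $\psi(\tau^2)$ is
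nontrivial. Taking commutators with each factor $S_5$, we see that
$\psi(\Gal(M))$ contains each factor $A_5$. Hence it equals
$\prod A_5$.
\end{proof}

Recall the theorem of Lubotzky and van den Dries that every projective
profinite group is the absolute Galois group of a PAC field
\cite[Cor.~23.1.2]{FrJ}. Recall also that algebraic extensions of PAC
fields are PAC \cite[Cor.~11.2.5]{FrJ}.

\begin{corollary}\label{pairs}
There are Galois extensions $M/K$ and $M'/K'$ of Hilbertian fields and
an isomorphism $\Gal(K)\to\Gal(K')$ that maps $\Gal(M)$ onto
$\Gal(M')$, such that $M'$ is Hilbertian and $M$ is not.
\end{corollary}

\begin{proof}
Take $M/K$ from Theorem~\ref{galois} and a PAC field $K'$ with
$\Gal(K')\cong\Gal(K)$. Let $M'$ correspond to $\Gal(M)$. By Theorem
A, both $K'$ and $M'$ are Hilbertian.
\end{proof}

\section{The Twinning Principle}
\noindent One might hope to save the principle by admitting only
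conditions on $\Gal(M/K)$. The field of constructible numbers shows
that this does not help. The next proposition gives Theorem E(a), with
the condition ``$H$ is normal and the quotient by $H$ is isomorphic to
$G$''.

\begin{proposition}
Let $M$ be the maximal pro-$2$ extension of $\bbQ$ and let
$G=\Gal(M/\bbQ)$. Then $M$ is not Hilbertian. However, for each
infinite $m$, the kernel $N$ of every epimorphism $\Fhat_m\to G$ is
isomorphic to $\Fhat_m$.
\end{proposition}

\begin{proof}
The field $M$ has no quadratic extension, so it is not Hilbertian. We
check the condition of Theorem B for $N$.

Let $S$ be a finite simple group of order greater than $2$. As $S$ is
not a quotient of $G$, each of the $m$ epimorphisms $\Fhat_m\to S$ maps
$N$ onto $S$. Each is determined by its restriction to $N$. For
abelian $S$ this holds because $\Hom(G,S)=0$, and for nonabelian $S$
because $S$ acts faithfully on itself by conjugation.

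For $S=\bbZ/2\bbZ$ we use the five term exact sequence with
coefficients in $\bbF_2$:
$$
0\to H^1(G)\to H^1(\Fhat_m)\to H^1(N)^G\to H^2(G)\to0 .
$$
The group $H^1(G)$ is countable, so $|H^1(N)|=m$ if $m$ is
uncountable. The image of $H^2(G)$ in the Brauer group of $\bbQ$
contains the classes of all quaternion algebras, since these are cup
products. So $H^2(G)$ is infinite, and $|H^1(N)|=m$ also for
$m=\aleph_0$.
\end{proof}

Theorem E(b) is equivalent to the following statement.

\begin{theorem}
Let $m$ be an infinite cardinal and let $N$ be a normal subgroup of
$\Fhat_m$ that is not isomorphic to $\Fhat_m$. Then some Hilbertian
field has a non-Hilbertian Galois extension with Galois group
$G=\Fhat_m/N$.
\end{theorem}

\begin{proof}
By Theorem B, there is a finite simple group $S$ such that
\begin{equation}\label{few}
\text{there are fewer than $m$ epimorphisms $N\to S$.}
\end{equation}
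Call an epimorphism of profinite groups $\pi\colon\Pi\to G$
\textbf{admissible} if $S$ is not a quotient of $\Ker(\pi)$.

It suffices to find an admissible $\pi$ with $\Pi$ $\omega$-free.
Indeed, $\Pi$ is then projective, so $\Pi=\Gal(K)$ for a PAC field
$K$. The fixed field $M$ of $\Ker(\pi)$ is PAC and has no Galois
extension with group $S$. By Theorem A, $K$ is Hilbertian and $M$ is
not.

\step{Part A:}{The case $S=\bbZ/p\bbZ$.} We show that $\Fhat_m\to G$
is itself admissible; this is known from Melnikov's work \cite{Mel}.
Assume that $\chi\colon N\to\bbF_p$ is a nonzero homomorphism. Extend
$\chi$ to an open subgroup $U$ of $\Fhat_m$ containing $N$. By
\eqref{few}, there are $m$ homomorphisms $\lambda\colon U\to\bbF_p$
that vanish on $N$. Since $U$ is projective, each pair
$(\lambda,\chi)$ lifts to a homomorphism
$$
u\mapsto\begin{pmatrix}1&\lambda(u)&c_\lambda(u)\\
0&1&\chi(u)\\0&0&1\end{pmatrix}
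$$
of $U$ into ${\rm GL}_3(\bbF_p)$. The restriction of $c_\lambda$ to $N$
is a homomorphism, and
$$
c_\lambda(unu^{-1})=c_\lambda(n)+\lambda(u)\chi(n),
\qquad u\in U,\ n\in N .
$$
Thus $c_\lambda|_N$ determines $\lambda$. This gives $m$ homomorphisms
$N\to\bbF_p$, contrary to \eqref{few}.

From now on we assume that $S$ is nonabelian.

\step{Part B:}{One embedding problem.} Let $\pi\colon\Pi\to G$ be
admissible. Let $(\mu\colon\Pi\to B,\ \alpha\colon C\to B)$ be a finite
embedding problem in which $W=\Ker(\alpha)$ is a minimal normal
subgroup of $C$. We claim that there is an epimorphism $\Pi'\to\Pi$
such that $\Pi'\to G$ is admissible and the induced embedding problem
for $\Pi'$ has a solution.

The induced problem for the fiber product $\Pi\times_B C$ is solved by
the projection onto $C$. So we are done unless the kernel $R$ of
$\Pi\times_B C\to G$ has an epimorphism $\theta\colon R\to S$. We show
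that in this case the problem already has a solution for $\Pi$.

The group $R$ is an extension of $\Ker(\pi)$ by $W$. As $\pi$ is
admissible, $\theta(W)=S$. Hence $W\cong S^k$ for some $k$, and
$R=T\times\Ker(\theta)$ for one of the simple factors $T$ of $W$. So
$R$ acts on $T$ by inner automorphisms. Now $R$ is normal in
$\Pi\times_BC$, and the latter group permutes the simple factors of
$W$ transitively. Therefore $R$ acts on $W$ by inner automorphisms.

Let $E$ be the image of $C$ in $\Aut(W)$. Identify $W$ with its group
of inner automorphisms and put $O=E/W$. Since $W$ has trivial center,
$C\cong E\times_O B$. By the preceding paragraph, the map
$\Pi\to B\to O$ factors through an epimorphism $G\to O$.

The embedding problem $(\Fhat_m\to G\to O,\ E\to O)$ has a nontrivial
kernel, so it has $m$ solutions $\gamma$ \cite[\S25.1]{FrJ}. Since $W$
is a minimal normal subgroup of $E$, either $\gamma(N)=1$ or
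$\gamma(N)=W$. In the second case $\gamma$ is determined by
$\gamma|_N$, because $E$ acts faithfully on $W$. By \eqref{few}, this
case occurs fewer than $m$ times. Thus, infinitely many solutions
factor through $G$.

Composing them with $\pi$, we get infinitely many epimorphisms
$\delta\colon\Pi\to E$ that lift $\Pi\to O$. Only finitely many of
these are trivial on $\Ker(\mu)$. For any other $\delta$ we have
$\delta(\Ker(\mu))=W$, so $(\delta,\mu)\colon\Pi\to E\times_OB=C$ is
surjective. This proves the claim.

\step{Part C:}{All embedding problems.} An inverse limit of admissible
epimorphisms with surjective transition maps is admissible. Start with
$\Pi_0=G$. Given an admissible $\Pi_i\to G$, well order the finite
embedding problems for $\Pi_i$ with a minimal normal kernel. Apply
Part B to them one after the other, taking inverse limits at limit
ordinals and at the end. This gives an epimorphism
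$\Pi_{i+1}\to\Pi_i$ such that $\Pi_{i+1}\to G$ is admissible and all
these problems have solutions for $\Pi_{i+1}$.

Put $\Pi=\varprojlim\Pi_i$. Then $\Pi\to G$ is admissible. Each finite
embedding problem for $\Pi$ is induced from some $\Pi_i$, so it has a
solution if its kernel is minimal normal. By induction on the order of
the kernel, $\Pi$ is $\omega$-free.
\end{proof}

\end{document}
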